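\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sw}{\sigma_{\mathrm{Weyl}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Spectrum of the Maxwell Equations for Arbitrarily Stratified Dispersive Media}
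\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-self-adjoint Maxwell pencil in $\R^2$ and $\R^3$ for a complex permittivity which is a bounded measurable function of one space variable and an arbitrary function of the frequency. At all frequencies where the permittivity is bounded away from zero, we determine the spectrum and show that it coincides with each of the five essential spectra. Besides radiation and guided waves it has a third part, absent for two homogeneous half-spaces, which is generated by plasmons of vanishing wavelength. For piecewise smooth media this part is given by three explicit equations at an interface. Contrary to expectation, square integrable eigenfunctions can exist. For an interface between periodic media, or between media which become homogeneous at the rate $o(1/|x_1|)$, we find all profiles that have one. This rate is optimal. Zeros of the permittivity can produce spectrum for which no Weyl sequence exists.
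\end{abstract}

\section{Introduction to the problem}

We consider time-harmonic electromagnetic fields in a non-magnetic material whose permittivity $\epsilon$ depends on the coordinate $x_1$ and on the frequency $\omega$. The electric field $E:\R^n\to\C^3$, $n\in\{2,3\}$, solves
\begin{equation}\label{E:Maxw}
\nabla\times\nabla\times E-\omega^2\epsilon(x_1,\omega)E=0,\qquad \nabla\cdot(\epsilon E)=0,
\end{equation}
with $\partial_{x_3}=0$ if $n=2$. The spectral parameter is $\omega$. It enters nonlinearly, and $\epsilon$ is complex, so \eqref{E:Maxw} defines a non-self-adjoint operator pencil. Jumps of $\epsilon(\cdot,\omega)$ represent flat interfaces, along which surface plasmons can travel.

Brown, Dohnal, Plum and Wood \cite[Theorem 3]{BDPW} treat $n=2$ and a permittivity with constant values $\epsilon_\pm(\omega)$ for $\pm x_1>0$. Outside an exceptional set $\Omega_0$ they find the spectrum $M_+\cup M_-\cup N$, where $M_\pm$ describes radiation into the half-spaces and $N$ describes plasmons. All essential spectra coincide there, and there are no eigenvalues. They propose the extension to three dimensions and to inhomogeneous media. For related work see \cite{CHJ} on a self-adjoint interface problem and \cite{FM} on dissipative Drude--Lorentz media.

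The closest result to ours is that of Dohnal, Plum, Schmidt and Wood \cite{DPSW}. They settle the homogeneous case for $n=3$. For profiles $\epsilon_\pm(\cdot,\omega)\in W^{3,\infty}(\R_\pm)$ they find subsets of the resolvent set and of the Weyl spectrum. For periodic $\epsilon_\pm$ their Theorem A excludes eigenvalues of finite multiplicity. Its resolvent statement requires that $\omega^2\epsilon$ keep a positive distance from $[0,\infty)$ and that
\begin{equation}\label{E:old}
\epsilon_+(0,\omega)+\epsilon_-(0,\omega)\ne0\quad\text{or}\quad \epsilon_+'(0,\omega)\neq\epsilon_-'(0,\omega).
\end{equation}
They point out that a set of frequencies remains undecided, and they do not expect fully localized fields.

We give an exact description of the spectrum outside $\Omega_0$, with no assumption on the profile. In particular, we identify what happens when \eqref{E:old} fails. We also show that fully localized fields do occur, and we classify the periodic media which carry them.

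Several ideas are borrowed. The separation of polarizations is classical and is also used in \cite{BDPW,DPSW}. We use Palmer's theorem on exponential dichotomies \cite{Pa,BG,LPS}, and $T$-coercivity \cite{BCZ} combined with Agmon weights. For sign-changing Helmholtz equations, Nguyen \cite{Ng} obtained well-posedness by comparing a coefficient with its reflection, allowing contact of order less than two. Our new spectrum occurs at order exactly two. The classification of eigenvalues adapts Bennewitz's proof \cite{Be} of the Borg--Marchenko theorem, see \cite{BPW} for complex potentials. The profiles it produces are non-magnetic relatives of the complementary media of \cite{PR}. The profile with a simple pole in Theorem \ref{T:ev}\,d) is the reflectionless medium of \cite{HAL}, see also \cite{Lo}; only its consequence for the pencil is claimed here. Singular fields at zeros of the permittivity are familiar from plasma physics, see e.g.\ \cite{DIW}.

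Section \ref{S:def} fixes the spectral notions and Section \ref{S:main} states the four theorems. They are proved in turn in Sections \ref{S:gen}--\ref{S:exc}. Section \ref{S:concl} lists what remains open.

For functions of one variable we write $x$ for $x_1$. The $L^2$-norm is $\|\cdot\|$, and $H^{\pm1}:=H^{\pm1}(\R)$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Spectrum of the Maxwell Pencil}\label{S:def}

Let $D(\epsilon)\subset\C$ be any set, and let $\epsilon(\cdot,\omega)\in L^\infty(\R,\C)$ for each $\omega\in D(\epsilon)$. We abbreviate
$$W(x):=\omega^2\epsilon(x,\omega).$$
As in \cite{BDPW,DPSW}, the pencil $\cL$ consists of the closed operators
$$L(\omega):L^2(\R^n,\C^3)\supset\cD_\omega\to\cR,\qquad L(\omega)E:=\nabla\times\nabla\times E-WE,$$
where
$$\cD_\omega:=\{E\in L^2:\ \nabla\times E,\ \nabla\times\nabla\times E\in L^2,\ \nabla\cdot(\epsilon E)=0\},\qquad \cR:=\{f\in L^2:\ \nabla\cdot f=0\}.$$
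A point $\omega\in D(\epsilon)$ lies in the \textbf{spectrum} $\sigma(\cL)$ if $L(\omega)$ is not bijective, and in the \textbf{point spectrum} $\sigma_p(\cL)$ if $L(\omega)$ is not injective. It lies in the \textbf{Weyl spectrum} $\sw(\cL)$ if there are $E_j\in\cD_\omega$ with $\|E_j\|=1$, $E_j\rightharpoonup0$ and $\|L(\omega)E_j\|\to0$.

The \textbf{essential spectra} $\sigma_{e,1},\dots,\sigma_{e,4}$ consist of those $\omega$ for which $L(\omega)$ fails to be, respectively, semi-Fredholm, semi-Fredholm with finite-dimensional kernel, Fredholm, and Fredholm of index zero. For $\sigma_{e,5}$ we refer to \cite[Section 2]{BDPW}, from where we need only
\begin{equation}\label{E:chain}
\sigma_{e,1}\subset\sigma_{e,2}=\sw\subset\sigma_{e,3}\subset\sigma_{e,4}\subset\sigma_{e,5}\subset\sigma.
\end{equation}
The \textbf{exceptional set} is
$$\Omega_0:=\{\omega\in D(\epsilon):\ \operatorname{ess\,inf}|W|=0\}.$$
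For two homogeneous half-spaces it is the exceptional set of \cite{BDPW}. The superscript ``red'' indicates that $\Omega_0$ has been removed from a spectral set.

\section{Main Results}\label{S:main}

A wave with tangential wavenumber $k\ge0$ is governed by one of two Sturm--Liouville equations, according to its polarization. Spectrum arises if, for some $k$, waves escape to $x_1=\pm\infty$ or are guided by the medium. There is one more possibility: every $k$ is harmless, but the bounds deteriorate as $k\to\infty$. Eigenfunctions require more, namely guided waves for so many $k$ that they can be superposed into a localized field.

\subsection{General Stratified Media}

For $\omega\notin\Omega_0$ and $k\in\C$ we define $Q_k:H^1\to H^{-1}$ by
\begin{equation}\label{E:Q}
Q_ku:=-(pu')'+k^2pu-ru,\qquad (p,r):=\begin{cases}(1,W)&\text{(TE polarization)},\\ (1/W,1)&\text{(TM polarization)}.\end{cases}
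\end{equation}
A superscript indicates the polarization where needed. With $y=(u,pu')^T$ the equation $Q_ku=0$ reads
\begin{equation}\label{E:sys}
y'=A_ky,\qquad A_k:=\begin{pmatrix}0&1/p\\k^2p-r&0\end{pmatrix}.
\end{equation}
Let $Y$ be the fundamental matrix with $Y(0)=I$. The system has an \emph{exponential dichotomy} on an interval if there is a projection $P$ such that
$$|Y(x)PY(t)^{-1}|+|Y(t)(I-P)Y(x)^{-1}|\le Ce^{-c(x-t)}\quad\text{for all $t\le x$ in the interval.}$$
Let $G(\omega)$ be the set of \emph{guided wavenumbers}, i.e.\ of those $k\ge0$ for which $Q_k^\TE$ or $Q_k^\TM$ has a non-trivial kernel. Finally, set
$$\|u\|_k^2:=\|u'\|^2+|k|^2\|u\|^2,\qquad \beta(k):=\sup_{0\ne g\in H^1}\frac{\|(Q_k^\TM)^{-1}g\|_k}{\|g\|_k},$$
with $\beta(k):=\infty$ if $Q_k^\TM$ is not bijective. We define the following subsets of $D(\epsilon)\setminus\Omega_0$:
\begin{align*}
M_\pm&:=\{\omega:\ \text{\eqref{E:sys} has no exponential dichotomy on $\R_\pm$ for some $k\ge0$ and some polarization}\},\\
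N&:=\{\omega:\ G(\omega)\neq\emptyset\},\qquad\qquad N_\infty:=\{\omega:\ \textstyle\limsup_{k\to\infty}\beta(k)=\infty\}.
\end{align*}

\begin{mainthm}[Reduced spectrum]\label{T:gen}
Let $n\in\{2,3\}$.\\
\textbf{Spectrum}:
$$\sigma^\red(\cL)=M_+\cup M_-\cup N\cup N_\infty.$$
\textbf{Point spectrum}:
$$\sigma_p^\red(\cL)=\{\omega\in D(\epsilon)\setminus\Omega_0:\ G(\omega)\text{ has positive Lebesgue measure}\},$$
and every eigenvalue has infinite geometric multiplicity.\\
\textbf{Essential and Weyl spectrum}:
$$\sigma_{e,j}^\red(\cL)=\sw^\red(\cL)=\sigma^\red(\cL),\qquad j=1,\dots,5.$$
\end{mainthm}

\begin{remark}\label{R:per}
Suppose $W-W_\pm\to0$ as $x\to\pm\infty$, where $W_\pm$ is periodic. By Floquet theory and the stability of dichotomies \cite{Co}, $\omega\in M_\pm$ if and only if, for some $k\geq0$ and some polarization, the monodromy matrix belonging to $W_\pm$ has its trace in $[-2,2]$. For constant $W_\pm$ this means $W_\pm\in(0,\infty)$.
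\end{remark}

\subsection{Layered Media}

We compute $N_\infty$ under the following condition on $W$, where $\omega\notin\Omega_0$.
\begin{itemize}
\item[(L)] There are a non-empty set $\Gamma\subset\R$, whose points have mutual distance at least $2\delta>0$, and a function $b\in W^{1,\infty}(\R\setminus\Gamma)$ such that $\Re(b/W)\ge1$ a.e.
\end{itemize}
The points of $\Gamma$ are the interfaces, and the components of $\R\setminus\Gamma$ are the layers. Condition (L) holds whenever $W$ is uniformly continuous on the layers with a common modulus of continuity: take for $b$ a layerwise mollification of $2W$. It also holds for any measurable $W$ whose values on each half-line lie in a sector of opening less than $\pi$.

For $s\in\Gamma$ and large $k$ there is a unique $\psi_s\in H^1$ which solves the TM equation on $\R\setminus\Gamma$, equals $1$ at $s$, and vanishes on $\Gamma\setminus\{s\}$, see Section \ref{S:lay}. The plasmon dispersion function of the interface $s$ is
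$$d_s(k):=(p\psi_s')(s-)-(p\psi_s')(s+),\qquad p=1/W.$$
For two homogeneous half-spaces it equals $\sum_\pm W_\pm^{-1}\sqrt{k^2-W_\pm}$.

\begin{mainthm}[Short-wave spectrum]\label{T:short}
Let $\omega\notin\Omega_0$ and assume {\rm(L)}.
\begin{itemize}
\item[a)] $\omega\in N_\infty$ if and only if $\ \liminf_{k\to\infty}\inf_{s\in\Gamma}k|d_s(k)|=0$.
\item[b)] Suppose that $W$ has one-sided limits at $s\in\Gamma$ and that
\begin{equation}\label{E:contact}
\frac1{W(s+x)}+\frac1{W(s-x)}=\kappa x^\alpha+o(x^\alpha)\qquad(x\to0+),
\end{equation}
where either $0\le\alpha<2$ and $\kappa\ne0$, or $\alpha=2$ and $\kappa\in\C$. Then $\liminf_{k\to\infty}k|d_s(k)|=0$ if and only if $\alpha=\kappa=2$.
\end{itemize}
\end{mainthm}

If $\Gamma$ is finite, or if the structure is periodic outside a bounded interval, there are only finitely many different functions $d_s$, and the interfaces can be tested one at a time. Taylor expansion in \eqref{E:contact} gives the answer for the whole class of media in \cite{DPSW}.

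\begin{corollary}\label{C:smooth}
If $\epsilon_\pm(\cdot,\omega):=\epsilon(\cdot,\omega)|_{\R_\pm}\in W^{3,\infty}(\R_\pm)$ for all $\omega\in D(\epsilon)$, then
$$N_\infty=\{\omega\in D(\epsilon)\setminus\Omega_0:\ \ \epsilon_++\epsilon_-=0,\ \ \epsilon_+'=\epsilon_-',\ \ \epsilon_+''+\epsilon_-''=-4\omega^2\epsilon_+^2\ \text{ at }x_1=0\}.$$
\end{corollary}

For homogeneous half-spaces $N_\infty$ is empty, and we recover the spectrum found in \cite{BDPW,DPSW}. For periodic half-spaces, Theorem \ref{T:gen}, Remark \ref{R:per} and Corollary \ref{C:smooth} decide every $\omega\notin\Omega_0$.

\begin{example}
The set $N_\infty$ cannot be omitted, even for an absorbing medium. Let
$$\frac1{W(x)}=\operatorname{sgn}x+\frac{x^2-\ri x^4}{1+x^4}.$$
The limits of $W$ at $\pm\infty$ are not real, so $\omega\notin M_\pm$. Since $\Im W>0$ for $x\neq0$, the imaginary part of $\langle Q_ku,\bar u\rangle$ vanishes only for $u=0$, so $\omega\notin N$. But \eqref{E:contact} holds at $s=0$ with $\alpha=\kappa=2$. Hence $\omega\in\sigma(\cL)$.
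\end{example}

\subsection{Eigenvalues}

We call $W$ a \emph{mirror profile} if there is a locally absolutely continuous $R:[0,\infty)\to\C\setminus\{0\}$ with $R(0)=1$ such that
\begin{equation}\label{E:mirror}
W(-x)=-\frac{W(x)}{R(x)^2},\qquad \frac{R'(x)}{W(x)}=-\int_0^x\Big(R+\frac1R\Big)\dd t\qquad\text{for a.e. }x>0.
\end{equation}
The first equation determines $R$, so the condition can be checked directly on $W$.

\begin{mainthm}[Point spectrum for one interface]\label{T:ev}
Let $\omega\notin\Omega_0$. Assume {\rm(L)} with $\Gamma=\{0\}$, and let $W$ be of locally bounded variation on $\R$.
\begin{itemize}
\item[a)] If $W$ is a mirror profile, then $\omega\in\sigma_p(\cL)$.
\item[b)] The converse holds in each of the following cases:
\begin{itemize}
\item[(i)] $\omega\notin M_+\cup M_-$;
\item[(ii)] there are constants $W_\pm$ such that on $\R_\pm$ the difference $W-W_\pm$ is the sum of an integrable function and a function which is $o(1/|x|)$ at infinity;
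\item[(iii)] $W$ is periodic on $(X,\infty)$ and on $(-\infty,-X)$ for some $X\ge0$, with arbitrary periods $\ell_\pm$.
\end{itemize}
\item[c)] If $\Im W\ge0$ a.e.\ or $\Im W\le0$ a.e., as for a passive medium at a real frequency, then $\omega\notin\sigma_p(\cL)$.
\item[d)] In {\rm(ii)}, $o(1/|x|)$ cannot be replaced by $O(1/|x|)$, however small the constant. For every $\gamma>0$ the profile $W(x)=1+\ri\gamma/(x+\ri)$ is not a mirror profile, and yet $\omega\in\sigma_p(\cL)$.
\end{itemize}
\end{mainthm}

\begin{example}[Two periodic media with an eigenvalue]
Let $F(x):=\int_0^x\sin(\frac\pi2\cos t)\dd t$. This function is odd, satisfies $F(x+\pi)=-F(x)$ and $F'(0)=1$, and is positive on $(0,\pi)$. Hence $\sin x/F(x)$ is positive, even, periodic and real analytic. The profile
$$W(x):=\frac{\pi\sin x}{4F(x)}\exp\Big(\mp\frac{\ri\pi}2\cos x\Big),\qquad\pm x>0,$$
satisfies \eqref{E:mirror} with $R(x)=\ri\exp(-\frac{\ri\pi}2\cos x)$, because $R+1/R=2F'$ and $R'=-2FW$. So \eqref{E:Maxw} has infinitely many linearly independent solutions in $L^2(\R^n,\C^3)$.
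\end{example}

\begin{example}[A graded Drude metal with an eigenvalue]
Let $\epsilon(x,\omega)=a_1(x)-a_2(x)/(\omega^2+\ri\omega)$ with real $a_1,a_2$, and let $\omega=1-\ri/4$. The constants $(a_1,a_2)=(32/17,25/17)$ give $W=1$. Since $\omega^2+\ri\omega\notin\R$, the real-linear map $(a_1,a_2)\mapsto W$ is bijective. For small $\gamma$, the profile in d) is therefore realized by smooth coefficients $a_1>1$, $a_2>0$.
\end{example}

\subsection{The Exceptional Set}

For homogeneous half-spaces and $n=2$ one has $\Omega_0\subset\sigma_{e,1}(\cL)$ by \cite[Theorem 4]{BDPW}. Inhomogeneous media behave differently.

\begin{mainthm}[Exceptional set]\label{T:exc}
Let $n\in\{2,3\}$ and $\omega\in\Omega_0$.
\begin{itemize}
\item[a)] If $W$ vanishes on an interval, or tends to $0$ at $+\infty$ or at $-\infty$, then $\omega\in\sw(\cL)$.
\item[b)] Suppose $|W(x)|\asymp|x-x_0|^{\alpha_\pm}$ for $0<\pm(x-x_0)\le\delta$, where $\alpha_\pm\ge0$ and $\max\{\alpha_+,\alpha_-\}\ge\frac12$. Then $\omega\in\sigma_{e,3}(\cL)$.
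\item[c)] Let $W(x)=-\min\{|x|,1\}^\alpha$ with $\alpha>0$. If $\alpha<\frac12$, then $\omega\notin\sigma(\cL)$. If $\alpha\ge\frac12$, then $\omega\in\sigma_{e,3}(\cL)\setminus\sigma_{e,2}(\cL)$.
\end{itemize}
\end{mainthm}

By c), both the exponent and the type of essential spectrum in b) are optimal. If $\epsilon_\pm(\cdot,\omega)$ are real analytic on the closed half-lines, and each is periodic or has a limit at infinity, then a) and b) cover all of $\Omega_0$. In that case the entire spectrum is
$$\sigma(\cL)=\Omega_0\cup M_+\cup M_-\cup N\cup N_\infty.$$

\section{General Stratified Media}\label{S:gen}

From now on $\omega$ is fixed and $L:=L(\omega)$.

\subsection{Reduction to Scalar Equations}

We take the Fourier transform in the tangential variables, with dual variable $\xi\in\R^{n-1}$, and put $k=|\xi|$. Transformed fields are written in the orthonormal frame $e_1$, $\xi/k$, $e_1\times\xi/k$, in which $\nabla$ becomes $(\partial_x,\ri k,0)^T$. The elements of $\cR$ are then exactly the fields with
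\begin{equation}\label{E:f}
\hat f=(\ri kg,-g',v)^T,\qquad \|f\|^2=\int\big(\|g\|_k^2+\|v\|^2\big)\dd\xi<\infty,
\end{equation}
where $g(\cdot,\xi)\in H^1$ and $v(\cdot,\xi)\in L^2(\R)$.

\begin{lemma}\label{L:red}
Let $\omega\ne0$, $E\in L^2(\R^n,\C^3)$ with $\hat E=(E_1,E_2,u)^T$, and $f\in\cR$. Then $E\in\cD_\omega$ and $LE=f$ if and only if, for a.e.\ $\xi$, we have $-u''+k^2u-Wu=v$ and there is $w\in H^1$ with
\begin{equation}\label{E:TM}
WE_1=\ri kw,\qquad WE_2=-w',\qquad E_2'-\ri kE_1=w+g.
\end{equation}
For $\omega\notin\Omega_0$ these equations mean that $\hat E=(\ri kw/W,-w'/W,u)^T$ with $Q_k^\TM w=g$ and $Q_k^\TE u=v$, and then
\begin{equation}\label{E:normE}
\|E\|^2\asymp\int\big(\|w\|_k^2+\|u\|^2\big)\dd\xi .
\end{equation}
\end{lemma}

\begin{proof}
Every $L^2$-solution of $\nabla\times\nabla\times E-WE=f$ lies in $\cD_\omega$. Indeed, taking the divergence gives $\nabla\cdot(WE)=0$, and Plancherel's theorem gives $\|\nabla\times E\|^2\le\|E\|\,\|\nabla\times\nabla\times E\|$. With $h:=E_2'-\ri kE_1$, the transform of $\nabla\times\nabla\times E$ is $(\ri kh,-h',-u''+k^2u)^T$. Now put $w:=h-g$.
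\end{proof}

For measurable $S\subset\R^{n-1}$ let $\Pi_S$ be the orthogonal projection which multiplies $\hat E$ by the indicator function of $S$. These projections commute with $L$, and a non-zero subspace invariant under all of them is infinite-dimensional. Hence
\begin{equation}\label{E:zeroinf}
\dim\ker L\in\{0,\infty\},\qquad \dim(\cR\ominus\operatorname{Ran}L)\in\{0,\infty\}.
\end{equation}

In the rest of this section $\omega\notin\Omega_0$. We use Palmer's theorem in the following form \cite{BG}, \cite[Theorem 1.1]{LPS}: for a bounded measurable matrix function $A$, the operator $\partial_x-A:H^1(\R,\C^2)\to L^2(\R,\C^2)$ is Fredholm if and only if $y'=Ay$ has exponential dichotomies on $\R_+$ and on $\R_-$.

\begin{lemma}\label{L:Fred}
For $k\in\C$, the operator $Q_k$ is Fredholm if and only if $\partial_x-A_k$ is, and its index is then zero. If $Q_k$ is bounded below, it is bijective. Moreover, $\omega\notin M_+\cup M_-\cup N$ if and only if $Q_k$ is bijective for all $k\ge0$ and both polarizations.
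\end{lemma}

\begin{proof}
For $F\in L^2(\R,\C^2)$, the $H^1$-solutions of $y'-A_ky=F$ correspond bijectively to the $H^1$-solutions of $Q_ky_1=-(pF_1)'-F_2$, via $y_2=p(y_1'-F_1)$. Every element of $H^{-1}$ has the form $-(pF_1)'-F_2$. So the two operators have kernels of equal dimension and ranges of equal codimension.

Next, $Q_k$ equals its transpose with respect to the bilinear pairing $\langle\cdot,\cdot\rangle$ of $H^{-1}$ and $H^1$. The annihilator of its range is therefore its kernel. This gives the statements on the index and on bijectivity. The last statement now follows from Palmer's theorem.
\end{proof}

\subsection{The Resolvent Set of $\cL$}

\begin{proposition}\label{P:res}
If $\omega\notin M_+\cup M_-\cup N\cup N_\infty$, then $L$ is bijective.
\end{proposition}

\begin{proof}
By Lemma \ref{L:Fred}, $Q_k^{-1}:H^{-1}\to H^1$ exists and is continuous in $k\in[0,\infty)$. By Lemma \ref{L:red} it suffices to bound $\|(Q_k^\TE)^{-1}\|_{L^2\to L^2}$ and $\beta(k)$ uniformly in $k>0$. The first quantity is at most $(k^2-\|W\|_\infty)^{-1}$ for large $k$, and hence bounded.

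The second is bounded on some interval $[k_1,\infty)$ because $\omega\notin N_\infty$. For $0<k\le k_1$ let $Q_k^\TM w=g\in H^1$. Then
$$Q_k^\TM(w+g)=-(pg')'+k^2pg,$$
and the right-hand side has $H^{-1}$-norm at most $C\|g\|_k$. Thus $\|w+g\|_{H^1}\le C\|g\|_k$, and so $\|w\|_k\le C\|g\|_k$.
\end{proof}

\subsection{Approximate Eigenfunctions}

\begin{proposition}\label{P:app}
If $\omega\in M_+\cup M_-\cup N\cup N_\infty$, then $L$ is not bounded below.
\end{proposition}

\begin{proof}
By \eqref{E:f} and \eqref{E:normE} it suffices to find, for each small $\eta>0$, an open interval of wavenumbers $k>0$ and a continuous family $w_k\in H^1\setminus\{0\}$ on it such that
\begin{equation}\label{E:app}
\|Q_k^\TM w_k\|_k\le C\eta\|w_k\|_k\quad\text{for all these $k$,}\qquad\text{or}\qquad\|Q_k^\TE w_k\|\le C\eta\|w_k\|\quad\text{for all these $k$.}
\end{equation}
If all $Q_k$, $k\geq0$, are bijective, then $\omega\in N_\infty$. We choose $k$ and $g\in H^1$ with $\|g\|_k<\eta\|(Q_k^\TM)^{-1}g\|_k$. This inequality persists for nearby $k$, and $w_k:=(Q_k^\TM)^{-1}g$ satisfies \eqref{E:app}.

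Otherwise, fix a polarization and $k_*\ge0$ such that $Q_{k_*}$ is not bijective. If the polarization is TM, we may assume that $Q_0^\TE$ is bijective, since otherwise we could work with $Q_0^\TE$. We claim that
\begin{equation}\label{E:apriori}
\|u\|_{H^1}\le C\big(\|Q_{k_*}u\|_{H^{-1}}+\|u\|\big),\qquad u\in H^1.
\end{equation}
This is clear for TE. For TM, write $Q_{k_*}u=F_1'+F_0$ with $\|F_j\|\le\|Q_{k_*}u\|_{H^{-1}}$, and set $y:=pu'+F_1$. Then
$$y'=(k_*^2p-1)u-F_0,\qquad u'=W(y-F_1),\qquad Q_0^\TE y=-(y'+u)'-WF_1.$$
The first and third identities give $\|y\|\le C(\|u\|+\|F_0\|+\|F_1\|)$, and the second then gives \eqref{E:apriori}.

Since $\|u\|^2\le\|u\|_{H^1}\|u\|_{H^{-1}}$, we may replace $\|u\|$ in \eqref{E:apriori} by $\|u\|_{H^{-1}}$. By duality, the map
$$H^1\times H^1\to H^{-1},\qquad(\varphi,g)\mapsto Q_k\varphi+g,$$
is onto for $k=k_*$. For $k$ near $k_*$ it therefore has a right inverse $(U_k,V_k)$ which is norm continuous in $k$ and uniformly bounded.

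By Lemma \ref{L:Fred} there is $u$ with $\|u\|_{H^1}=1$ and $\|Q_ku\|_{H^{-1}}<\eta$ for $k=k_*$, and hence for all nearby $k$. Put $w_k:=u-U_kQ_ku$. Then $Q_kw_k=V_kQ_ku$ has $H^1$-norm at most $C\eta$, while $\|w_k\|_{H^1}\ge\frac12$ for small $\eta$. Pairing $Q_kw_k$ with $\bar w_k$ shows that
$$\|w_k\|_{H^1}\le C(\|w_k\|+\eta)\quad\text{(TE)},\qquad\qquad\|w_k\|_{H^1}\le C(\|w_k\|_k+\eta)\quad\text{(TM)}.$$
This proves \eqref{E:app}, also when $k_*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:gen}}

Let $\omega\in M_+\cup M_-\cup N\cup N_\infty$. We show that $\omega\in\sigma_{e,1}(\cL)$. If $L$ is injective, its range is not closed by Proposition \ref{P:app}. Otherwise $\dim\ker L=\infty$ by \eqref{E:zeroinf}. For $E\in\ker L$ and $F\in\cD_\omega$ we have $\int LF\cdot E=\int F\cdot LE=0$. So the orthogonal projection of $\bar E$ onto $\cR$ is orthogonal to $\operatorname{Ran}L$. If this projection vanishes, then $\nabla\times E=0$, hence $WE=0$ and $E=0$. The cokernel is therefore infinite-dimensional as well. In both cases $L$ is not semi-Fredholm. Together with Proposition \ref{P:res} and \eqref{E:chain}, this proves the first and the last statement.

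If $G(\omega)$ is a null set, then $\ker L=\{0\}$ by Lemma \ref{L:red}. Conversely, the orthogonal projection $P_k$ of $H^1$ onto $\ker Q_k$ is the strong limit of $(I+jQ_k^*Q_k)^{-1}$ as $j\to\infty$, and so it is strongly measurable in $k$. The set $G(\omega)$ is the union of the measurable sets $\{k:P_k\varphi\ne0\}$, over both polarizations and over $\varphi$ in a countable dense subset of $H^1$. If one of them has positive measure, then $P_{|\xi|}\varphi$, restricted to a large ball in $\xi$, defines an eigenfunction by Lemma \ref{L:red}. The multiplicity is infinite by \eqref{E:zeroinf}. \qed

\section{Layered Media}\label{S:lay}

\subsection{Solutions Concentrated at an Interface}

We assume (L). This subsection applies to both polarizations, with $b=1$ for TE, so that $\Re(bp)\ge1$ in either case. For use in Section \ref{S:ev} we allow complex wavenumbers in the sector
$$\Sigma:=\{k\in\C:\ |k|\ge k_0,\ |\arg k|\le\theta\},\qquad k_0\ge1/\delta.$$
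Let $q_I(u,v):=\int_I\big(p(u'v'+k^2uv)-ruv\big)\dd x$ and $q:=q_\R$. Let $I\subset\R\setminus\Gamma$ be an interval, $u\in H^1(I)$, and $\phi$ a bounded real Lipschitz function with $|\phi'|\le c_0|k|$. Then
$$q_I(u,be^{2\phi}\bar u)=\int_Ie^{2\phi}\Big(bp|u'|^2+bpk^2|u|^2+p(b'+2\phi'b)u'\bar u-rb|u|^2\Big)\dd x.$$
Choosing $\theta,c_0>0$ small and $k_0$ large, we obtain
\begin{equation}\label{E:coerc}
\Re q_I(u,be^{2\phi}\bar u)\ge\frac12\int_Ie^{2\phi}\big(|u'|^2+|k|^2|u|^2\big)\dd x,\qquad k\in\Sigma.
\end{equation}
Multiplication by $b$ is an automorphism of $H_\Gamma:=\{u\in H^1:u|_\Gamma=0\}$. By the Lax--Milgram lemma, $q$ therefore induces an isomorphism of $(H_\Gamma,\|\cdot\|_k)$ onto its dual, with uniformly bounded inverse. Consequently $\psi_s$ exists, is unique, and depends holomorphically on $k$. It vanishes outside the two layers adjacent to $s$.

\begin{lemma}\label{L:psi}
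Uniformly in $s\in\Gamma$ and $k\in\Sigma$,
\begin{equation}\label{E:decay}
\int_\R e^{2c_0|k||x-s|}\big(|\psi_s'|^2+|k|^2|\psi_s|^2\big)\dd x\le C|k|,\qquad\|\psi_s\|^2\ge\frac c{|k|}.
\end{equation}
If $\Gamma=\{0\}$ and $\theta$ is small enough, then $\psi_0$ has no zeros, and $m:=-p\psi_0'/(k\psi_0)$ satisfies $|m|\le C$ and $\Re(bm)\ge0$ on $\R_+$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_s$. Let $(s,t)$, $t\le\infty$, be the layer to the right of $s$; the left one is treated in the same way. Let $s\le x\le t-1/|k|$. For $v\in H^1(x,t)$, with $v(t)=0$ if $t<\infty$, we have $q_{(x,t)}(\psi,v)=-(p\psi')(x+)v(x)$. Take $v=be^{2\phi}\bar\psi$ with $\phi(y)=c_0|k|\min\{y-x,j\}$ and let $j\to\infty$. By \eqref{E:coerc},
\begin{equation}\label{E:J}
|k||\psi(x)|^2\le J(x):=\int_x^te^{2c_0|k|(y-x)}\big(|\psi'|^2+|k|^2|\psi|^2\big)\dd y\le-2\Re(bp\psi'\bar\psi)(x+).
\end{equation}
The choice $v(y)=\max\{1-|k|(y-x),0\}$ gives $|(p\psi')(x+)|^2\le C|k|J(x)$. With \eqref{E:J} this yields
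$$|(p\psi')(x+)|\le C|k||\psi(x)|,\qquad J(x)\le C|k||\psi(x)|^2.$$
For $x=s$ we get the first bound in \eqref{E:decay}. The second follows from $1\le2\|\psi\|\|\psi'\|$.

If $\Gamma=\{0\}$, then $J(x)>0$ by uniqueness for \eqref{E:sys}, so $\psi(x)\ne0$. The above bounds give $|m|\le C$ and $\Re(bmk/|k|)\ge\frac12$. Hence $\Re(bm)\ge0$ after decreasing $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:short}}

Here $k\ge k_0$ is real and the polarization is TM.

\textbf{Part a)} For $v\in H^1$ we have $\sum_s|v(s)|^2\le Ck^{-1}\|v\|_k^2$. At each point at most two of the $\psi_s$ are non-zero, so \eqref{E:decay} gives $\|\sum_sa_s\psi_s\|_k\le Ck^{1/2}\|a\|_{\ell^2}$. Hence every $w\in H^1$ decomposes as
$$w=w_0+\sum_sw(s)\psi_s,\qquad w_0\in H_\Gamma,$$
and $q(w_0,\psi_s)=0$. The symmetric matrix $\mathbf D:=(q(\psi_s,\psi_t))_{s,t\in\Gamma}$ is tridiagonal. Its diagonal entries are $d_s(k)$, and its other entries are $O(ke^{-2c_0\delta k})$ by \eqref{E:decay}. For $g\in H^{-1}$, the equation $Q_kw=g$ is equivalent to
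$$q(w_0,v)=\langle g,v\rangle\quad(v\in H_\Gamma),\qquad\qquad\mathbf D\,(w(s))_s=(\langle g,\psi_s\rangle)_s.$$

Suppose $\inf_s|d_s(k)|\ge c/k$ for large $k$. Then $\|\mathbf D^{-1}\|\le Ck$ on $\ell^2(\Gamma)$ for large $k$, and $Q_k$ is bijective. For $g\in H^1$ we have $\|w_0\|_k\le Ck^{-1}\|g\|$ and $\|(\langle g,\psi_s\rangle)_s\|_{\ell^2}\le Ck^{-1/2}\|g\|$. Thus $\|w\|_k\le Ck\|g\|\le C\|g\|_k$, and $\omega\notin N_\infty$.

Conversely, suppose $\beta(k)\le C$ for large $k$. The solution of $Q_kw=\bar\psi_s$ satisfies $\|w\|_k\le Ck^{1/2}$, and hence $\|w\|_\infty\le C$. Therefore, uniformly in $s$,
$$\frac ck\le\|\psi_s\|^2=q(w,\psi_s)=\sum_t\mathbf D_{st}w(t)\le C|d_s(k)|+Cke^{-2c_0\delta k}.$$
So the lower limit in a) is positive.

\textbf{Part b)} We may take $s=0$. For $x>0$ put $\psi_\pm(x):=\psi_0(\pm x)$ and $p_{\rm e}(x):=p(x)+p(-x)$. Let $\chi$ be a smooth cut-off which equals $1$ on $[0,\delta]$ and vanishes near $2\delta$. We test the equation for $\psi_+$ with $\chi\psi_-$, the equation for $\psi_-$ with $\chi\psi_+$, and add. By \eqref{E:decay},
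\begin{equation}\label{E:d}
d_0(k)=\int_0^\delta\Big(p_{\rm e}\,(\psi_+'\psi_-'+k^2\psi_+\psi_-)-2\psi_+\psi_-\Big)\dd x+O(ke^{-2c_0\delta k}).
\end{equation}
The rescaled functions $\Psi_\pm(t):=\psi_\pm(t/k)$ satisfy
$$\int_0^{\delta k}e^{2c_0t}\big(|\Psi_\pm'|^2+|\Psi_\pm|^2\big)\dd t\le C,\qquad\big(p(\pm t/k)\Psi_\pm'\big)'=\big(p(\pm t/k)-k^{-2}\big)\Psi_\pm.$$
So $\Psi_\pm$ and $p(\pm t/k)\Psi_\pm'$ are bounded in $H^1(0,T)$ for each $T$. Since $p$ has non-zero one-sided limits at $0$, every subsequential limit of $\Psi_\pm$ is a square integrable solution of $\Psi''=\Psi$ with $\Psi(0)=1$. Hence $\Psi_\pm\to e^{-t}$ and $\Psi_\pm'\to-e^{-t}$ in $L^\infty(0,T)$.

Because $k^\alpha|p_{\rm e}(t/k)|\le Ct^\alpha$, the exponential weight lets us pass to the limit in \eqref{E:d}:
$$d_0(k)=\Big(2\kappa\int_0^\infty t^\alpha e^{-2t}\dd t+o(1)\Big)k^{1-\alpha}-\frac{1+o(1)}k.$$
If $\alpha<2$ and $\kappa\neq0$, then $k|d_0(k)|\to\infty$. If $\alpha=2$, then $kd_0(k)\to\kappa/2-1$. \qed

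\section{Eigenvalues of $\cL$}\label{S:ev}

We work under the assumptions of Theorem \ref{T:ev} and write $\psi:=\psi_0$ and $z:=k^2$. Gronwall's inequality for $(u,pu'/k)$ shows that, for fixed $x$, the matrix $Y(x)$ is an entire function of $z$ with $\log|Y(x)|\le C(1+|z|^{1/2})$. We use the following fact twice.
\begin{itemize}
\item[(PL)] A subharmonic function on $\C$ which is at most $C(1+|z|^{1/2})$, and which is bounded above on $\{k^2:k\in\Sigma\}$, is constant.
\end{itemize}
Indeed, the complementary sector has opening less than $2\pi$. So the function is bounded above on $\C$ by the Phragm\'en--Lindel\"of principle, and Liouville's theorem applies.

\subsection{Media Which Guide All Short Waves}

\begin{lemma}\label{L:exp}
For both polarizations and each $T>0$ we have $|\psi(x)|\asymp e^{-|x|\Re k}$, uniformly for $|x|\le T$ and $k\in\Sigma$.
\end{lemma}

\begin{proof}
By symmetry let $x>0$. The function $m$ of Lemma \ref{L:psi} solves $m'=k(m^2-p^2)/p+r/k$, and $|m+p|\asymp1$ because $\Re\big(b(m+p)\big)\ge1$. Hence
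$$\frac{\psi'}\psi+k=-k\,\frac{m-p}p=-\frac{m'-r/k}{m+p},$$
and it remains to bound $\Re\int_0^xm'/(m+p)$.

Take $p$ right-continuous. For a fine partition $0=t_0<\dots<t_l=x$, replace $p$ by $p(t_j)$ on $[t_j,t_{j+1})$. Since $b$ is Lipschitz, we still have $|m+p(t_j)|\asymp1$ on $[t_j,t_{j+1}]$. The real part of the integral becomes
$$\sum_j\Big(\log|m(t_{j+1})+p(t_j)|-\log|m(t_j)+p(t_j)|\Big).$$
Pairing the terms which contain the same $m(t_j)$ bounds its modulus by $C(1+\operatorname{Var}_{[0,T]}p)$. Now refine the partition for fixed $k$ and use dominated convergence.
\end{proof}

\begin{proposition}\label{P:BM}
$Q_k^\TM$ has a non-trivial kernel for all large real $k$ if and only if $W$ is a mirror profile.
\end{proposition}

\begin{proof}
For $x>0$ set
$$(p_1,r_1,\psi_1)(x):=(p(x),1,\psi(x)),\qquad(p_2,r_2,\psi_2)(x):=(-p(-x),-1,\psi(-x)).$$
Then $\psi_j$ solves
\begin{equation}\label{E:j}
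(p_ju')'=(k^2p_j-r_j)u.
\end{equation}
For $k\in\Sigma$, every element of $\ker Q_k$ is a multiple of $\psi$. So the kernel is non-trivial exactly when $d_0(k)=(p_2\psi_2')(0)-(p_1\psi_1')(0)$ vanishes. In this notation, \eqref{E:mirror} reads
\begin{equation}\label{E:mirror2}
p_2=R^2p_1,\qquad(p_1R')'=-R-1/R,\qquad(p_1R')(0)=0.
\end{equation}

Assume \eqref{E:mirror2}, let $k\ge k_0$, and put $u:=\psi_1/R$. Then
$$p_2u'=R\,p_1\psi_1'-\psi_1\,p_1R',\qquad(p_2u')'=R(k^2p_1-1)\psi_1+(R+1/R)\psi_1=(k^2p_2+1)u.$$
The functions $R$ and $1/R$ are bounded and $|p_1R'|\le Cx$, so $u\in H^1(\R_+)$ by \eqref{E:decay}. Also $u(0)=1$ and $(p_2u')(0)=(p_1\psi_1')(0)$. Hence $u=\psi_2$ and $d_0(k)=0$.

Conversely, let $d_0$ vanish for large real $k$, and hence on $\Sigma$. Let $\vartheta_j,\varphi_j$ be the solutions of \eqref{E:j} for which $(u,p_ju')(0)$ equals $(1,0)$ and $(0,1)$, respectively. Then $\psi_j=\vartheta_j+\lambda\varphi_j$ with the same $\lambda=\lambda(k)$ for $j=1,2$. For fixed $x$, the entire function $\Phi(z):=\varphi_1\vartheta_2-\vartheta_1\varphi_2$ thus satisfies
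$$\Phi(k^2)=\varphi_1\psi_2-\psi_1\varphi_2=\psi_1(x)\psi_2(x)\int_0^x\Big(\frac1{p_1\psi_1^2}-\frac1{p_2\psi_2^2}\Big)\dd t,\qquad k\in\Sigma.$$
By Lemma \ref{L:exp} this is $O(1/|k|)$. Applying (PL) to $\log|\Phi|$ gives $\Phi\equiv0$. Since $x$ was arbitrary, $p_1\psi_1^2=p_2\psi_2^2$ a.e.

Fix $k\in\Sigma$ and put $R:=\psi_1/\psi_2$. Then $R(0)=1$, $p_2=R^2p_1$, and
$$\psi_1\,p_1R'=R\,p_1\psi_1'-p_2\psi_2'.$$
So $p_1R'$ is locally absolutely continuous and vanishes at $0$. Differentiation gives
$$\psi_1(p_1R')'=R(k^2p_1-1)\psi_1-(k^2p_2+1)\psi_2=-(R+1/R)\psi_1,$$
which completes \eqref{E:mirror2}.
\end{proof}

\subsection{Proof of Theorem \ref{T:ev}}

\textbf{Part a)} follows from Proposition \ref{P:BM} and Theorem \ref{T:gen}.

\textbf{Part b)} Let $\omega\in\sigma_p(\cL)$. By Theorem \ref{T:gen}, for one of the polarizations the set $Z:=\{k^2:k\ge0,\ \ker Q_k\ne\{0\}\}$ has positive measure. We show that $Z$ contains all large positive numbers. This is impossible for TE, and for TM it gives the claim by Proposition \ref{P:BM}.

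In cases (i) and (ii) we use the analytic Fredholm theorem \cite[Ch.\ XI]{GGK}: a holomorphic family of Fredholm operators of index zero on a connected open set is either nowhere invertible or invertible off a discrete set.

\textbf{Ad (i).} By Lemma \ref{L:Fred} and Palmer's theorem, $Q_k$ is Fredholm of index zero for $z\in[0,\infty)$, and hence on a connected neighbourhood of this half-line. Since $Z$ is uncountable, $Z=[0,\infty)$.

\textbf{Ad (ii).} Replacing $W$ by $W_\pm$ on $\R_\pm$ changes $\partial_x-A_k$ by a compact operator. The resulting constant matrices have the eigenvalues $\sqrt{z-W_\pm}$ and $-\sqrt{z-W_\pm}$. So $Q_k$ is Fredholm on the connected open set
$$U:=\{z\in\C:\ z-W_+\notin(-\infty,0],\ z-W_-\notin(-\infty,0]\}.$$
If $z-W_+<0$, the fundamental matrix of the constant system on $\R_+$ is bounded and has a bounded inverse. By Gronwall's inequality, every non-zero solution of \eqref{E:sys} then satisfies
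$$|y(x)|\ge c\exp\Big(-C\int_0^x|W-W_+|\dd t\Big)\ge c'x^{-1/4}\qquad(x\ge1),$$
because the integral is $o(\log x)$. Thus $y\notin L^2$ and $z\notin Z$. The same holds if $z-W_-<0$. So $Z\cap U$ is uncountable, and $Q_k$ has a non-trivial kernel for every $z\in U$.

\textbf{Ad (iii).} The matrices
$$T_+:=Y(X)^{-1}Y(X+\ell_+),\qquad T_-:=Y(-X-\ell_-)^{-1}Y(-X)$$
are entire in $z$, have determinant one, and satisfy $\log|T_\pm|\le C(1+|z|^{1/2})$. A solution $Yv\ne0$ is square integrable at $+\infty$ exactly when $T_+v=\rho_+v$ with $|\rho_+|<1$. It is square integrable at $-\infty$ exactly when $T_-v=\rho_-v$ with $|\rho_-|>1$. Applying this to the two halves of $\psi$ and using Lemma \ref{L:exp}, we see that the eigenvalues $\rho_\pm$ of $T_\pm$ satisfy
\begin{equation}\label{E:Lyap}
0<\ell_\pm^{-1}\big|\log|\rho_\pm|\big|=\Re k+O(1),\qquad k\in\Sigma.
\end{equation}
It follows that
\begin{itemize}
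\item[($*$)] no eigenvalue of $T_+$ is a single-valued holomorphic function off a closed discrete subset of $\C$.
\end{itemize}
Indeed, such a function and its reciprocal are bounded by $|T_+|$. It would thus extend to a zero-free entire function of order at most $\frac12$, i.e.\ to a constant, contradicting \eqref{E:Lyap}.

Let $B:=T_+T_--T_-T_+$. For $z\in Z$ the matrices $T_\pm$ have a common eigenvector, so the entire function $\det B$ vanishes identically. Where $B\ne0$ we can write $B=vw^T$. The identities $\operatorname{tr}B=\operatorname{tr}(T_+B)=0$ give $w^Tv=w^TT_+v=0$, so the non-zero columns of $B$ are eigenvectors of $T_+$. If $B\not\equiv0$, this produces a meromorphic eigenvalue of $T_+$, contradicting ($*$). Hence $T_+$ and $T_-$ commute.

The set $Z_0:=\{z:(\operatorname{tr}T_+)^2=4\}$ is discrete by \eqref{E:Lyap}. Off $Z_0$, the joint eigenvalues $(\rho_+,\rho_-)$ and $(1/\rho_+,1/\rho_-)$ of $T_\pm$ are locally holomorphic. The functions $h_\pm:=\ell_\pm^{-1}\log|\rho_\pm|$ are therefore locally harmonic and defined up to a common sign. Moreover, $\ker Q_k\ne\{0\}$ if and only if $h_+h_-<0$. By \eqref{E:Lyap}, $h_+h_-$ has a constant sign for $k\in\Sigma$. If it is negative, we are done.

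Suppose it is positive. The function $|h_+-h_-|$ is single-valued, subharmonic off $Z_0$, and at most $C(1+|z|^{1/2})$. So it extends subharmonically to $\C$. By \eqref{E:Lyap} it is bounded for $k\in\Sigma$, and by (PL) it is constant. If the constant were positive, the condition $h_+>h_-$ would select a single-valued branch of $\rho_+$, contradicting ($*$). So $h_+=h_-$ and $Z\subset Z_0$, which is impossible since $Z$ is uncountable.

\textbf{Part c)} Suppose $\omega\in\sigma_p(\cL)$, and let $Z$ be as above. Take $0\ne u\in\ker Q_k$ with $k>0$. The imaginary part of $q(u,\bar u)=0$ shows that $\Im W\,|u|^2=0$ a.e.\ (TE) or $\Im W\,(|u'|^2+k^2|u|^2)=0$ a.e.\ (TM). By uniqueness for \eqref{E:sys}, the second factor is positive a.e.\ in both cases. Hence $W$ is real. TE modes with different $k$ are now orthogonal, so the polarization is TM.

By (L), $p$ has a constant sign on each half-line. On each half-line the equation is thus a self-adjoint Sturm--Liouville equation with weight $|p|$ and spectral parameter $-z$, in the limit point case at infinity. Up to sign, $\lambda_\pm(z):=(p\psi')(0\pm)$ are its Weyl functions. So $d_0=\lambda_--\lambda_+$ extends holomorphically to $\Im z>0$.

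Let $z_0\in Z$, with a real mode $u$. Apart from countably many Dirichlet eigenvalues, $u(0)\ne0$. Put $\tau:=(pu')(0)/u(0)$. Then $-z_0$ is an eigenvalue of both half-line problems with the boundary condition $pu'=\tau u$. Hence the spectral measures belonging to $1/(\lambda_\pm-\tau)$ have an atom there, and $\lambda_\pm(z)\to\tau$ as $z\to z_0$ non-tangentially. So $d_0$ has non-tangential limit zero on a set of positive measure, and $d_0\equiv0$ by the Luzin--Privalov theorem.

By Proposition \ref{P:BM}, $W$ is a mirror profile. As $R^2$ is real and $R(0)=1$, we have $R>0$. Then \eqref{E:mirror} gives $R'/W\le-2x$, which contradicts the boundedness of $R$.

\textbf{Part d)} Since $\Re W\ge1$, condition (L) holds with a constant $b$. A mirror profile has $W(0-)=-W(0+)$, so $W$ is not one. Let $0<\nu<\min\{\gamma,1\}$, $k:=\sqrt{1-\nu^2}$ and $\mu:=\gamma/(2\nu)>\frac12$. Define
$$u(x):=\int_\nu^\infty e^{\ri t(x+\ri)}\varphi(t)\dd t,\qquad\varphi(t):=(t-\nu)^{\mu-1}(t+\nu)^{-\mu-1}.$$
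By Plancherel's theorem, $0\ne u\in H^2(\R)$. The function $(t^2-\nu^2)\varphi$ vanishes at $t=\nu$ and has the derivative $\gamma\varphi$. Integration by parts gives
$$-u''-\nu^2u=\int_\nu^\infty e^{\ri t(x+\ri)}(t^2-\nu^2)\varphi(t)\dd t=\frac{\ri\gamma}{x+\ri}\,u,$$
that is, $Q_k^\TE u=0$. So $G(\omega)$ contains an interval, and $\omega\in\sigma_p(\cL)$ by Theorem \ref{T:gen}. \qed

\section{The Exceptional Set: Proof of Theorem \ref{T:exc}}\label{S:exc}

\textbf{Part a)} If $W=0$ on an interval, the gradients of all test functions supported in the corresponding slab lie in $\ker L$. If $W\to0$ at $\pm\infty$, take $E=e_1\times\nabla\varphi$ with $\varphi\in C_c^\infty(\R^n)$ and $\|E\|=1$. Then $j^{-n/2}E((\cdot\mp j^2e_1)/j)$ is a Weyl sequence.

\textbf{Part b)} Suppose $L$ is Fredholm. By \eqref{E:zeroinf} it is bijective. Let $(g_j)$ be dense in $H^1$, and solve $LE=f$ with $\hat f=(\ri kg_j,-g_j',0)^T$ for $1<|\xi|<2$ and $\hat f=0$ elsewhere. Since $L^{-1}$ is bounded and commutes with all $\Pi_S$, we have $\|\hat E(\cdot,\xi)\|\le C\|g_j\|_k$ for a.e.\ $\xi$. Fixing a suitable $\xi$ and taking weak limits, we find $k>0$ such that \eqref{E:TM} has a solution $E=(E_1,E_2)\in L^2$, $w\in H^1$ for \emph{every} $g\in H^1$. For each such solution $E_2\in H^1$. Also $w(x_0)=0$, because $w/W\in L^2$ while $1/W$ is not square integrable near $x_0$.

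We now construct a solution with a jump. For $h\in C_c^\infty(x_0,x_0+\delta)$ consider
$$\tilde w'=-WF_2,\qquad F_2'=h-k^2\tilde w/W,\qquad\tilde w(x_0)=0,\quad F_2(x_0)=1.$$
Eliminating $\tilde w$ gives a Volterra equation for $F_2$. Its kernel is bounded, as $|W(t)|\le C|W(x)|$ for $x_0<t<x\le x_0+\delta$. So there is a unique solution, and $F_1:=\ri k\tilde w/W$ is bounded.

By variation of constants, the contribution of $h$ to $(\tilde w,F_2)(x_0+\delta)$ is an invertible linear function of $(\int hw_1,\int hw_2)$, where $w_1,w_2$ are the first components of a fundamental system. These are linearly independent, since $W\ne0$ a.e.\ on the interval. We can therefore choose $h$ such that $(\tilde w,F_2)(x_0+\delta)=0$. Extended by zero, $(F,\tilde w)$ solves \eqref{E:TM} on $\R\setminus\{x_0\}$ with $g=h-\tilde w\in H^1$.

Subtract a solution on $\R$ with the same $g$, and call the result $(F,\tilde w)$ again. It solves \eqref{E:TM} on $\R\setminus\{x_0\}$ with $g=0$ and $\tilde w\in H^1$, and $F_2$ jumps by $1$ at $x_0$. For any solution $(E,w,g)$ on $\R$, integration by parts gives
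$$\int(w+g)\tilde w\dd x=\int W(E_2F_2-E_1F_1)\dd x=\int\tilde ww\dd x,$$
where the second equality uses $w(x_0)=0$. Thus $\int g\tilde w=0$ for all $g\in H^1$, and $\tilde w=0$. Then $F_2=0$ on both sides of $x_0$ near this point, contradicting the jump.

\textbf{Part c)} The TE operators $-\partial_x^2+k^2+|W|$ are uniformly positive. By Lemma \ref{L:red} it remains to study \eqref{E:TM}. Put $a:=-1/W\ge1$ and $h:=w+g$. Then \eqref{E:TM} reads
$$E_1=-\ri kaw,\qquad E_2=aw',\qquad h=(aw')'-k^2aw.$$
Pairing $(\ri kh,-h')-WE=(\ri kg,-g')$ with $\bar E$ gives
\begin{equation}\label{E:energy}
\|h\|^2+\int|W||E|^2\dd x\le\|g\|_k\|E\|.
\end{equation}
In particular, $L$ is injective.

Let $\alpha\ge\frac12$. Then $w(0)=0$, and Hardy's inequality gives $\||x|^{-\alpha-1}w\|_{L^2(-1,1)}\le\|E_2\|/(\alpha+\frac12)$. Hence $(a-1)w\in H^1$, with $\|(a-1)w\|\le\|E\|$ and $\|a'w\|\le\frac{2\alpha}{2\alpha+1}\|E\|$. Integration by parts yields
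$$-\Re\int h(a-1)\bar w\dd x=\|E\|^2-\int|W||E|^2\dd x+\Re\int E_2a'\bar w\dd x.$$
Therefore $\|E\|^2/(2\alpha+1)\le\|h\|\|E\|+\int|W||E|^2$. By \eqref{E:energy}, $\|E\|\le C\|g\|_k$ uniformly in $k$. So $L$ is bounded below and $\omega\notin\sigma_{e,2}(\cL)$, while $\omega\in\sigma_{e,3}(\cL)$ by b).

Let $\alpha<\frac12$, so that $\|aw\|\le C\|w\|_{H^1}$. Given $k>0$ and $g\in H^1$, we solve
$$(w,v)_*+\int(w+g)\bar v\dd x=0\quad\text{for all }v,\qquad(w,v)_*:=\int a(w'\bar v'+k^2w\bar v)\dd x,$$
in the Hilbert space defined by $(\cdot,\cdot)_*$. The solution depends continuously on $k$ and $g$. For $k\ge1$, the choice $v=w$ gives $\|w\|_k\le k^{-2}\|g\|_k$ and $\|h\|\le2\|g\|_k$.

For $k\le1$, write $g=g_1+g_2$ with $g_2:=\chi\,(g-g(0))$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Then $\|g_1\|_*+\|g_2\|\le C\|g\|_k$. The choice $v=w+g_1=h-g_2$ gives $\|w\|_k+\|h\|\le C\|g\|_k$.

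In both cases
$$(k+k^2)\|aw\|+\|w'\|+\|h\|\le C\|g\|_k.$$
This bounds $E_1$ and $E_2'=h+k^2aw$ in $L^2(\R)$, and $E_2$ in $L^2(\{|x|>1\})$. Hence $\|E\|\le C\|g\|_k$ uniformly in $k$, and $L$ is onto. \qed

\section{Conclusion}\label{S:concl}

Of the three statements in \cite[Theorem 3]{BDPW}, the coincidence of the essential spectra extends to every stratified medium in two and three dimensions. The formula for the spectrum extends once the set $N_\infty$ is added. The absence of eigenvalues does not extend, and for periodic or rapidly stabilizing half-spaces the exceptions are exactly the mirror profiles.

Some questions are not answered here. For profiles violating (L), such as real ones with accumulating sign changes, $N_\infty$ is described only through $\beta(k)$. For media which are merely asymptotically periodic, we do not know whether an eigenvalue in $M_+\cup M_-$ forces a mirror profile, even when the convergence is fast. Theorem \ref{T:exc} does not cover all of $\Omega_0$; isolated zeros of infinite order are one omitted case. Curved interfaces are not treated.

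\end{document}
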